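\documentclass[journal,12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\Cout}{\overline{\mathcal{C}}}
\newcommand{\CST}{\overline{\mathcal{C}}_{\mathsf{ST}}}

\title{Feedback Capacity of the Gaussian Interference Channel to within 1 Bit, with a Vanishing Gap at High INR}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the capacity region of the two-user Gaussian interference channel (IC) with feedback to within 1 bit per user, and its symmetric capacity to within half a bit, for all channel parameters. This halves both constants of Suh and Tse. The first constant is optimal for their outer bound, whose worst-case distance from the capacity region we show to be exactly 1 bit. To go further, we prove a new outer bound. Its distance from our achievable region is $O(\mathsf{INR}^{-1/2})$, where $\mathsf{INR}$ is the smaller of the two interference-to-noise ratios, uniformly over the direct gains and all phases. The whole capacity region is therefore determined up to an error that vanishes as the cross links grow. The achievable scheme runs a Schalkwijk--Kailath recursion at each transmitter and sends only the quantization error of its state. The outer bound uses the entropy power inequality.
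\end{abstract}

\section{Introduction}

Feedback leaves the capacity of a memoryless point-to-point channel unchanged~\cite{Shannon}, and it adds only a bounded number of bits in the two-user Gaussian multiple access channel~\cite{Ozarow}. The Gaussian interference channel (IC) behaves differently. Suh and Tse~\cite{ST} showed that its feedback gain can be unbounded, by approximating the feedback capacity region to within 2 bits per user and the symmetric capacity to within 1 bit. They left two problems open: to bring the first gap down to 1 bit, which is the accuracy known without feedback~\cite{ETW}, and to bring the second below 1 bit.

How much of these gaps is due to the schemes, and how much to the outer bound? We begin with the symmetric capacity, which we determine to within half a bit (Theorem~\ref{thm:sym}). We then show that every point of the Suh--Tse outer bound can be achieved to within 1 bit per user, and that no smaller constant has this property (Theorem~\ref{thm:onebit}).

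A smaller gap thus requires a new converse, which we give in Theorem~\ref{thm:outer}. If both interference-to-noise ratios are at least $b\ge2$, our inner and outer bounds differ by at most
\begin{align}
\label{eq:delta}
\delta(b)=-\log\Big(1-\frac{1}{\sqrt{2b}}\Big)
\end{align}
bits per user, whatever the direct gains and the phases (Theorem~\ref{thm:vanish}). This is less than $0.11$ bits at 20~dB and less than $0.033$ bits at 30~dB. In particular, we obtain the symmetric capacity at high interference including its constant term, which depends on the phases of the gains (Corollary~\ref{cor:sym}).

Both bounds are organized around one quantity: the variance with which a transmitter can predict the next input of the other transmitter. A user needs this variance to be large in order to communicate, and the other user loses rate in return. The converse quantifies the tradeoff, and the scheme nearly attains it.

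The closest earlier work is~\cite{ST}, and to our knowledge its two constants have remained the best ones valid for all channel parameters. Kramer~\cite{Kramer02,Kramer04} gave a linear scheme that is optimal along one curve of symmetric parameters, and Truong and Yamamoto~\cite{TY} improved its rate elsewhere by optimizing the coefficients. Tandon and Ulukus~\cite{TU} derived dependence-balance bounds for generalized feedback. Constant-gap results are also known for other feedback architectures~\cite{Sahai}, rate-limited feedback~\cite{Vahid} and noisy feedback~\cite{Quintero}. For the Gaussian broadcast channel with feedback, Gastpar, Lapidoth, Steinberg and Wigger~\cite{GLSW} found the high-$\mathsf{SNR}$ sum capacity with a vanishing gap.

Our scheme combines several known ideas. The linear recursion comes from Schalkwijk and Kailath~\cite{SK}, in the form used in~\cite{Kramer02,TY}. Controlling the power of an analog signal by sending a quantization error is the principle of modulo-lattice modulation~\cite{KZ}, which Ben-Yishai and Shayevitz~\cite{BYS} applied to noisy feedback. We implement it by hybrid coding~\cite{MLK} with a likelihood encoder~\cite{SCP}. The transmitters cooperate on previously decoded indices as in~\cite{CL,ST}. Our converse adds to the genie of~\cite{ST} the entropy power argument developed for broadcast channels with feedback in~\cite{ElGamal,OL}.

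\section{Model}

We use the model of~\cite{ST}. The outputs are
\begin{align*}
Y_1=g_{11}X_1+g_{21}X_2+Z_1,\qquad Y_2=g_{12}X_1+g_{22}X_2+Z_2,
\end{align*}
where the gains are complex and the noises are $\CN(0,1)$, independent across receivers and time. The messages $W_1,W_2$ are independent and uniform. The input $X_{ki}$ at time $i$ is a function of $(W_k,Y_k^{i-1})$, and a code of length $N$ satisfies $\frac1N\sum_iE|X_{ki}|^2\le1$. The capacity region is denoted by $\mathcal C$, and $C_{\sf sym}=\sup\{R:(R,R)\in\mathcal C\}$. Logarithms are binary. We subtract $\log\pi e$ per complex dimension from every differential entropy, so that a $\CN(0,v)$ variable has entropy $\log v$.

Write $\bar k=3-k$ and
\begin{align*}
a_k=\mathsf{SNR}_k=|g_{kk}|^2,\quad b_k=\mathsf{INR}_{k\bar k}=|g_{k\bar k}|^2,\quad \gamma_1=g_{11}g_{21}^*,\quad\gamma_2=g_{12}g_{22}^*.
\end{align*}
Thus $b_k$ is the interference \emph{caused by} transmitter $k$. Define
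\begin{align*}
Q_k=1+a_k+b_{\bar k},\qquad P_k(\rho)=Q_k+2\operatorname{Re}(\rho\gamma_k),\qquad K_k(D)=1+\frac{a_kD}{1+b_kD}.
\end{align*}
Here $P_k(\rho)$ is the power at receiver $k$ for unit-power inputs with $E[X_1X_2^*]=\rho$. We will often use $2|\gamma_k|\le a_k+b_{\bar k}<Q_k$.

In this notation, the outer bound $\CST$ of~\cite[Theorem 3]{ST} consists of the rate pairs for which $x_k=2^{R_k}$ satisfy, for some $r\in[0,1]$ and for $k=1,2$,
\begin{align}
\label{eq:ST}
x_k\le M_k,\qquad x_k\le1+(a_k+b_k)d=(1+b_kd)K_k(d),\qquad x_1x_2\le M_kK_{\bar k}(d),
\end{align}
where $d=1-r^2$ and $M_k=Q_k+2r|\gamma_k|\le(1+r)Q_k$. As in~\cite{ST}, an outer bound is within $\delta$ bits of a region $\mathcal R$ if it is contained in the Minkowski sum $\mathcal R\oplus[0,\delta]^2$.

\section{Symmetric Capacity to within Half a Bit}

In this section $a_1=a_2=a$ and $b_1=b_2=b$, and the phases are arbitrary. Put $s=a+b$, $Q=1+s$ and $K=Q/(1+b)$. Let $\psi\in[0,\pi]$ be the angle between $\gamma_1$ and $\gamma_2$ in the complex plane, with $\psi=0$ if $ab=0$.

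\begin{theorem}
\label{thm:sym}
Let $y^\star$ be the positive root of $(1+b)y^2+ay=Q^2$, and let $\lambda^\star$ be the largest $\lambda\in[0,1]$ such that
\begin{align}
\label{eq:symouter}
(1+s\lambda)(1+b\lambda)\le Q+2\sqrt{ab(1-\lambda)}\,\cos(\psi/2).
\end{align}
Set $R_{\sf sym}=\log\max(K,y^\star)$ and $\overline C_{\sf sym}=\log(1+s\lambda^\star)$. Then
\begin{align*}
R_{\sf sym}\le C_{\sf sym}\le\overline C_{\sf sym}\le R_{\sf sym}+\tfrac12 .
\end{align*}
\end{theorem}

\subsection{An Achievable Scheme}

We first describe the idea informally. Suppose that transmitter 1 ignores its power constraint and iterates
\[
X_{1,i+1}=\beta(X_{1i}-cY_{1i}).
\]
By running the recursion backwards, receiver 1 learns the initial state at rate $\log|\beta|^2$. Meanwhile transmitter 2 tracks $X_1$ through its feedback, with some prediction variance $\lambda$. Choose $c$ to minimize this variance, in place of the error variance at receiver 1. The steady-state Kalman equation then reads $|\beta|^2=1+(a+b)\lambda$, while the rate lost by user 2 is $\log(1+b\lambda)$. This is exactly the tradeoff in our outer bound.

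The difficulty is that the recursion is in general unstable. We therefore quantize the state with distortion $D$ and transmit \emph{only the quantization error}, which is white and has power $D$. The quantization index is not sent separately. Transmitter 2 recovers it from its prediction of the state together with its observation of the error, and the receivers decode the whole sequence of indices at the end. The effect on the tradeoff is to replace $b$ by $b+1/D$, which matters little when $bD$ is large.

The rigorous statement is Theorem~\ref{thm:inner} below. To obtain $R_{\sf sym}$ from it, note first that treating interference as noise achieves $\log K$. If $y^\star>K$, put both users in the hybrid mode with $D_k=1$, $\rho=0$ and $m_k=t_k=t:=(y^\star-1)/K$. The equation for $y^\star$ says that $y^\star(1+t)=Q=K(1+b)$. Hence $t<b$, and both constraints of Theorem~\ref{thm:inner} allow the rate $\log y^\star$.

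\subsection{An Outer Bound}

The bound $\overline C_{\sf sym}$ is the largest symmetric rate in the region of Theorem~\ref{thm:outer} below. Indeed, in that theorem we may lower $\lambda_1$ and $\lambda_2$ to the common value $\lambda$ with $2^R=1+s\lambda$. The maximum of $\min_k\operatorname{Re}(\rho\gamma_k)$ over $|\rho|^2\le1-\lambda$ is $\sqrt{ab(1-\lambda)}\cos(\psi/2)$, which gives~\eqref{eq:symouter}.

\subsection{Half-Bit Gap to the Symmetric Capacity}

Let $x=1+s\lambda^\star\le Q$ and $y=\max(K,y^\star)$. We must show $x\le\sqrt2\,y$. If $b=0$ then $K=Q$, so assume $b>0$. Multiply~\eqref{eq:symouter} by $s$ and use $s(1-\lambda^\star)=Q-x$ to get
\[
bx^2+ax\le sQ+2\sqrt{abs(Q-x)}.
\]
By the inequality of arithmetic and geometric means, for every $\mu>0$,
\begin{align}
\label{eq:amgm}
bx^2+(1+\mu)ax\le sQ+\mu aQ+bs/\mu .
\end{align}
The left side is strictly increasing in $x$. It therefore suffices to find a $\mu$ for which it is at least the right side at $x=\sqrt2\,y$.

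Put $\eta=y/Q$, $\theta=a/Q$ and $q=1/(1+b)$. Then $s/Q=1-q(1-\theta)$ and $b/Q=(1-q)(1-\theta)$. Since $y\ge y^\star$, we have $\eta^2/q\ge1-\theta\eta$, and so $b\eta^2\ge(1-q)(1-\theta\eta)$. At $x=\sqrt2\,y$, the left side of~\eqref{eq:amgm} minus the right side is thus at least $Q^2\Phi(\mu)$, where
\begin{align*}
\Phi(\mu)=2(1-q)(1-\theta\eta)+\sqrt2(1+\mu)\theta\eta-\mu\theta-\frac sQ\Big(1+\frac{b}{\mu Q}\Big).
\end{align*}
For $\mu_0=\sqrt2(1-q)$, expanding gives
\begin{align}
\label{eq:phi0}
\Phi(\mu_0)=\Big(1-\frac{1+\theta}{\sqrt2}\Big)\big(1-q(1+\theta)\big)+\sqrt2\,\theta(\eta-q).
\end{align}

\textbf{Case $y=K$:} Here $\eta=q$ and $q(1+\theta)\ge1$. If $1+\theta\ge\sqrt2$, then~\eqref{eq:phi0} is nonnegative. Otherwise $q>1/\sqrt2$, so $\sqrt2\,y>Q\ge x$ directly.

\textbf{Case $y=y^\star>K$:} Here $q=\eta^2/(1-\theta\eta)$, and $\eta>q$ gives $(1+\theta)\eta<1$. Substituting for $q$ in~\eqref{eq:phi0},
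\begin{align*}
\Phi(\mu_0)=\frac{\big(1-(1+\theta)\eta\big)\big((\sqrt2-1)(1+\eta)-\theta(1-\eta)\big)}{\sqrt2\,(1-\theta\eta)}.
\end{align*}
Since $\theta\le1$, this is nonnegative when $\eta\ge\sqrt2-1$. When $\eta<\sqrt2-1$, take $\mu=1$:
\begin{align*}
\tfrac12\Phi(1)&\overset{(a)}{\ge}(1-q)(1-\theta\eta)+\sqrt2\,\theta\eta-\frac sQ
=\theta\big((\sqrt2-1)\eta-q(1-\eta)\big)\overset{(b)}{\ge}0,
\end{align*}
where $(a)$ uses $\theta+sb/Q^2\le s/Q$, and $(b)$ uses $q(1-\eta)\le q(1-\theta\eta)=\eta^2$. This completes the proof of Theorem~\ref{thm:sym}.

\section{Capacity Region to within 1 Bit}

\subsection{An Achievable Rate Region}

In the general scheme, transmitter $k$ spends power $1-D_k$ on a cooperative signal determined by the indices that both transmitters have already decoded. It spends the remaining power $D_k$ in one of two modes. In the \emph{hybrid} mode it sends the quantization error described above, and it may embed a common message in its choice of the quantization point. In the \emph{private} mode it sends an ordinary Gaussian codeword. The second mode is useful when the cross link is too weak for the other transmitter to decode.

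\begin{theorem}
\label{thm:inner}
Let $D_1,D_2\in[0,1]$ and $\rho\in\mathbb C$ satisfy $|\rho|^2\le(1-D_1)(1-D_2)$. Assign to each user $k$ one of the following modes.
\begin{itemize}
\item \emph{Hybrid} (allowed if $b_kD_k>0$): choose $0\le m_k\le t_k\le b_kD_k$ and set
\[
F_k=\frac{1+t_k}{1+m_k}\big(1+m_kK_k(D_k)\big).
\]
\item \emph{Private}: set $m_k=t_k=b_kD_k$ and
\[
F_k=1+\frac{a_kD_k}{1+m_{\bar k}}.
\]
\end{itemize}
Then $\mathcal C$ contains every nonnegative pair with
\begin{align}
\label{eq:inner}
R_k\le\log F_k,\qquad R_k\le\log\frac{P_k(\rho)}{1+t_{\bar k}},\qquad k=1,2.
\end{align}
\end{theorem}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

We write $\mathcal R$ for the union of these rectangles. When both users are private and $\rho=0$, the second constraint in~\eqref{eq:inner} follows from the first, and we recover treating interference as noise.

\begin{remark}[\textbf{Where the Gain Comes From}]
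A hybrid user's $F_k$ does not depend on the other user's signal. Interference is charged only once, through the factor $1+t_{\bar k}$. In the message-splitting scheme of~\cite{ST}, the other user's private signal also raises the noise against which one's own private message is decoded.
\end{remark}

\subsection{An Outer Bound Region}

\begin{theorem}
\label{thm:outer}
Let $\Cout$ be the set of nonnegative pairs such that
\begin{align}
\label{eq:outer}
R_k\le\log\big(1+(a_k+b_k)\lambda_k\big),\qquad R_k\le\log\frac{P_k(\rho)}{1+b_{\bar k}\lambda_{\bar k}},\qquad k=1,2,
\end{align}
for some $\rho\in\mathbb C$ and some $\lambda_1,\lambda_2$ with $0\le\lambda_k\le1-|\rho|^2$. Then $\mathcal C\subseteq\Cout\subseteq\CST$.
\end{theorem}
\begin{IEEEproof}
Take a code of length $N$ and put $\rho=\frac1N\sum_iE[X_{1i}X_{2i}^*]$. We construct $\lambda_1$ and prove the two bounds that involve it. The construction of $\lambda_2$ is symmetric. Let $s=a_1+b_1$. If $s=0$, take $\lambda_1=0$, and the two bounds are immediate. Otherwise define
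\begin{align*}
\mathcal H_i=(W_2,Y_1^{i-1},Y_2^{i-1}),\qquad
G_i=\sqrt s\,X_{1i}+\frac{g_{11}^*Z_{1i}+g_{12}^*Z_{2i}}{\sqrt s},\qquad
S_i=g_{12}X_{1i}+Z_{2i}.
\end{align*}
The input $X_{2i}$ is a function of $\mathcal H_i$. Since $h(G_i|\mathcal H_i)\ge0$, we can define $\lambda_1\ge0$ by
\begin{align}
\label{eq:deflambda}
\frac1N\sum_ih(G_i|\mathcal H_i)=\log(1+s\lambda_1).
\end{align}
Subtracting $\sqrt s\rho X_{2i}$ from $G_i$ gives $h(G_i|\mathcal H_i)\le\log(1+sE|X_{1i}-\rho X_{2i}|^2)$. The power constraints give $\frac1N\sum_iE|X_{1i}-\rho X_{2i}|^2\le1-|\rho|^2$. By concavity, $\lambda_1\le1-|\rho|^2$.

\textbf{The bound on $R_1$:} By Fano's inequality,
\begin{align*}
N(R_1-\epsilon_N)\le I(W_1;Y_1^N,Y_2^N|W_2)\overset{(a)}{=}\sum_ih(Y_{1i},Y_{2i}|\mathcal H_i)\overset{(b)}{=}N\log(1+s\lambda_1).
\end{align*}
Step $(a)$ holds because $(W_1,\mathcal H_i)$ determines both inputs and the noises have entropy zero. For $(b)$, remove $X_{2i}$ from the outputs. A unitary map turns what remains into $G_i$ and an independent $\CN(0,1)$ variable.

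\textbf{The bound on $R_2$:} We have $S_i=(g_{12}/\sqrt s)G_i+Z_i'$, where $Z_i'\sim\CN(0,a_1/s)$ is independent of $(G_i,\mathcal H_i)$. The conditional entropy power inequality~\cite{EK} states that $2^{h(A+A'|\mathcal H)}\ge2^{h(A|\mathcal H)}+2^{h(A'|\mathcal H)}$ for complex scalars $A,A'$ that are independent given $\mathcal H$. Hence
\begin{align*}
h(S_i|\mathcal H_i)\ge\log\Big(\frac{b_1}{s}\,2^{h(G_i|\mathcal H_i)}+\frac{a_1}{s}\Big).
\end{align*}
The right side is convex in $h(G_i|\mathcal H_i)$, so~\eqref{eq:deflambda} gives $\sum_ih(S_i|\mathcal H_i)\ge N\log(1+b_1\lambda_1)$. Therefore
\begin{align*}
N(R_2-\epsilon_N)&\le h(Y_2^N)-\sum_ih(S_i|W_2,Y_2^{i-1})\\
&\le N\log P_2(\rho)-\sum_ih(S_i|\mathcal H_i)\le N\log\frac{P_2(\rho)}{1+b_1\lambda_1}.
\end{align*}
The parameters $(\rho,\lambda_1,\lambda_2)$ lie in a compact set, so letting $N\to\infty$ gives $\mathcal C\subseteq\Cout$.

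Finally, put $r=|\rho|$. Then $P_k(\rho)\le M_k$ and $\lambda_k\le d$, which give the first two bounds in~\eqref{eq:ST}. Multiplying the second bound in~\eqref{eq:outer} for user $k$ by the first for user $\bar k$ gives $x_1x_2\le P_k(\rho)K_{\bar k}(\lambda_{\bar k})\le M_kK_{\bar k}(d)$.
\end{IEEEproof}

\subsection{1-Bit Gap to the Capacity Region}

\begin{theorem}
\label{thm:onebit}
For all channel gains,
\begin{align*}
\mathcal R\subseteq\mathcal C\subseteq\Cout\subseteq\CST\subseteq\mathcal R\oplus[0,1]^2 .
\end{align*}
Conversely, for every $\delta<1$ there are gains for which $\CST\not\subseteq\mathcal C\oplus[0,\delta]^2$.
\end{theorem}
\begin{IEEEproof}
Only the last inclusion and the converse remain to be proved. Let $x_1,x_2,r$ satisfy~\eqref{eq:ST}. Write $K_k=K_k(d)$ and $y_k=\max(1,x_k/2)$. We show that $(\log y_1,\log y_2)\in\mathcal R$.

Call user $k$ \emph{strong} if $b_kd\ge1$, and \emph{weak} otherwise. A weak user has $x_k\le2+a_kd$. If both users are weak, the private modes with $D_k=d$ and $\rho=0$ give $F_k\ge1+a_kd/2\ge y_k$, and we are done. Assume from now on that some user is strong.

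\textbf{Choice of the modes:} We use three rules.
\begin{enumerate}
\item[(i)] Unless (ii) applies, a strong user is hybrid with $D_k=d$ and $m_k=t_k=(y_k-1)/K_k$. This is allowed because $y_k-1\le x_k/2\le b_kdK_k$.
\item[(ii)] If user $k$ is strong, user $\bar k$ is weak and $y_k>1+K_k$, then user $k$ is hybrid with $D_k=d$, $m_k=1$ and $1+t_k=x_k/(1+K_k)$. This is allowed because $2<1+t_k\le1+b_kd$.
\item[(iii)] A weak user is private with $a_kD_k=2(y_k-1)$, and with $D_k=0$ if $y_k=1$. Then $D_k\le d$.
\end{enumerate}
Rules (i) and (ii) give $F_k=y_k$. The partner of a weak user has $m_{\bar k}\le1$, so rule (iii) gives $F_k\ge y_k$. Since $D_k\le d$, every $\rho$ with $|\rho|\le r^2$ is allowed. It remains to find such a $\rho$ with
\begin{align}
\label{eq:load}
L_k:=y_k(1+t_{\bar k})\le P_k(\rho),\qquad k=1,2.
\end{align}
If $y_k=1$ for some $k$, then $t_k=0$, so $L_k\le1+b_{\bar k}\le Q_k$ and $L_{\bar k}=y_{\bar k}\le Q_{\bar k}$. In that case $\rho=0$ works. We may therefore assume $y_k=x_k/2>1$ for both users.

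\textbf{Bounds on $L_k$:} Under rules (i) and (iii) we have $t_k\le x_k/(2K_k)$. This is clear for (i). For (iii), $t_k=(b_k/a_k)(x_k-2)$ is affine in $x_k$. The inequality holds at $x_k=2$. It also holds at the largest value $x_k=(1+b_kd)K_k$, where $t_k\le b_kd\le(1+b_kd)/2$. Using $x_1x_2\le M_kK_{\bar k}$, we get
\begin{align}
\label{eq:Lk}
L_k\le\begin{cases}x_k/2+M_k/4&\text{if user $\bar k$ follows (i) or (iii)},\\ M_k/2&\text{if user $\bar k$ follows (ii)}.\end{cases}
\end{align}
In particular, $L_k\le\frac34M_k$.

If $L_k\le Q_k$ for both $k$, take $\rho=0$. Otherwise say $L_1>Q_1$. Since $M_1\le2Q_1$,~\eqref{eq:Lk} forces $x_1>Q_1$. Comparing with $x_1\le1+(a_1+b_1)d$ gives
\begin{align}
\label{eq:needy}
b_1d>a_1r^2+b_2 .
\end{align}
Hence user 1 is strong, since otherwise user 2 would be strong and~\eqref{eq:needy} would give $b_1d>1$. We claim that
\begin{align}
\label{eq:L2}
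L_2\le\frac{1+d}{4}\,M_2 .
\end{align}
If user 1 follows (i), then
\begin{align*}
L_2=\frac{x_2}{2}\Big(1-\frac1{K_1}\Big)+\frac{x_1x_2}{4K_1}\le M_2\Big(\frac{K_1-1}{2x_1}+\frac14\Big),
\end{align*}
and~\eqref{eq:L2} follows from $K_1-1\le a_1d/2$ and $x_1>a_1$. If user 1 follows (ii), then
\begin{align*}
L_2=\frac{x_1x_2}{2(1+K_1)}\le\frac{M_2}{4}\Big(1+\frac{K_1-1}{K_1+1}\Big)=\frac{M_2}{4}\Big(1+\frac{a_1d}{a_1d+2+2b_1d}\Big).
\end{align*}
By~\eqref{eq:needy} the last denominator exceeds $a_1(d+2r^2)\ge a_1$, which again gives~\eqref{eq:L2}.

\textbf{Choice of the correlation:} Since $Q_1<L_1\le\frac34(1+r)Q_1$, we have $r>1/3$. Take $|\rho|=(3r-1)/4$, which is at most $r^2$, and choose its phase so that $\rho\gamma_1\ge0$. Then
\begin{align*}
P_1(\rho)-\tfrac34M_1&=\tfrac14(Q_1-2|\gamma_1|)\ge0,\\
P_2(\rho)-\tfrac{1+d}4M_2&\ge\tfrac{3-d}{4}Q_2-2|\gamma_2|\Big(\tfrac{3r-1}{4}+\tfrac{(1+d)r}{4}\Big)\\
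&\ge\tfrac12|\gamma_2|(1-r)\big(4-(1+r)^2\big)\ge0 .
\end{align*}
This proves~\eqref{eq:load}, and with it the last inclusion.

\textbf{Optimality of the constant:} Take $g_{11}=g_{21}=\sqrt\Lambda$ and $g_{22}=-g_{12}=\Lambda$, and let $\Lambda\to\infty$. Then $a_1=b_2=\Lambda$ and $a_2=b_1=\Lambda^2$. The two receivers favor opposite correlations:
\begin{align}
\label{eq:opposite}
\frac{P_1(\rho)}{2\Lambda}+\frac{P_2(\rho)}{2\Lambda^2}=2+o(1)\qquad\text{uniformly in }\rho .
\end{align}
Fix $r<1$. Then $M_1\sim2(1+r)\Lambda$, $M_2\sim2(1+r)\Lambda^2$, $K_1(d)\to1$ and $K_2(d)\sim\Lambda$. For large $\Lambda$, the point
\[
x_1=M_1,\qquad x_2=\min\{K_2(d),\,M_2K_1(d)/M_1\}\sim\Lambda
\]
satisfies~\eqref{eq:ST}. Suppose that $\CST\subseteq\mathcal C\oplus[0,\delta]^2$ for all gains, and put $w=2^\delta$. Then the rates $\log(x_k/w)$ satisfy~\eqref{eq:outer}. The first bounds there give
\[
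1+b_2\lambda_2\ge1+1/w-o(1),\qquad 1+b_1\lambda_1\ge(1-o(1))\,x_1/w.
\]
Inserting these in the second bounds and using~\eqref{eq:opposite}, we obtain
\begin{align*}
(1+r)\Big(\frac1w+\frac2{w^2}\Big)\le2 .
\end{align*}
Letting $r\to1$ gives $w^2-w-2\ge0$. Hence $w\ge2$, that is, $\delta\ge1$.
\end{IEEEproof}

\section{Capacity Region at High INR}

The example above shows that $\CST$ can stay 1 bit away from the capacity region even when all four gains are large. For $\Cout$ the gap vanishes.

\begin{theorem}
\label{thm:vanish}
If $b=\min(b_1,b_2)\ge2$, then for all direct gains and all phases
\begin{align*}
\mathcal R\subseteq\mathcal C\subseteq\Cout\subseteq\mathcal R\oplus[0,\delta(b)]^2,
\end{align*}
where $\delta(b)$ is given by~\eqref{eq:delta}.
\end{theorem}
\begin{IEEEproof}
Take a point of $\Cout$ with parameters $(\rho,\lambda_1,\lambda_2)$. Lowering $\lambda_k$ if necessary, assume $2^{R_k}=1+(a_k+b_k)\lambda_k$. Then~\eqref{eq:outer} gives
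\begin{align*}
\big(1+(a_1+b_1)\lambda_1\big)(1+b_2\lambda_2)\le1+2(a_1+b_2).
\end{align*}
Since $(a_1+b_1)b_2\ge b(a_1+b_2)$, it follows that $\lambda_1\lambda_2\le2/b$. So at least one $\lambda_k$ is at most $\varepsilon:=\sqrt{2/b}\le1$.

Put both users in the hybrid mode with $D_k=\max(\lambda_k,\varepsilon)$ and $m_k=t_k=b_k\lambda_k$, and use the correlation $\rho'=(1-\varepsilon)\rho$. This is allowed, because one of the numbers $1-D_k$ equals $1-\varepsilon$ and the other is at least $\min(|\rho|^2,1-\varepsilon)\ge(1-\varepsilon)|\rho|^2$.

Since $P_k(0)\ge P_k(\rho)/2$,
\begin{align*}
P_k(\rho')=(1-\varepsilon)P_k(\rho)+\varepsilon P_k(0)\ge(1-\varepsilon/2)P_k(\rho).
\end{align*}
Since $b_kD_k\ge b\varepsilon=2/\varepsilon$,
\begin{align*}
F_k=1+b_k\lambda_k+a_k\lambda_k\frac{b_kD_k}{1+b_kD_k}\ge(1-\varepsilon/2)\big(1+(a_k+b_k)\lambda_k\big).
\end{align*}
Thus each bound in~\eqref{eq:inner} is at most $-\log(1-\varepsilon/2)=\delta(b)$ below the corresponding bound in~\eqref{eq:outer}.
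\end{IEEEproof}

\begin{corollary}
\label{cor:sym}
In the setting of Theorem~\ref{thm:sym}, as $b\to\infty$,
\begin{align*}
C_{\sf sym}=\frac12\log\Big(1+\frac ab\Big)+\frac12\log\Big(a+b+2\sqrt{ab}\,\cos\frac\psi2\Big)+o(1),
\end{align*}
uniformly in $a\ge0$ and $\psi$.
\end{corollary}
\begin{IEEEproof}
By Theorem~\ref{thm:vanish}, $C_{\sf sym}=\log(1+s\lambda^\star)+o(1)$, and its proof shows that $\lambda^\star\le\sqrt{2/b}$. For $b>2$, equality therefore holds in~\eqref{eq:symouter}. This gives $1+b\lambda^\star\ge s/(1+s\lambda^\star)\ge1/(b^{-1}+\lambda^\star)\to\infty$. Up to factors $1+o(1)$, the two sides of~\eqref{eq:symouter} are then $(b/s)(1+s\lambda^\star)^2$ and $s+2\sqrt{ab}\cos(\psi/2)$.
\end{IEEEproof}

\section{Discussion}

\subsection{Comparison to Related Work}

Suh and Tse observed that their symmetric gap stays near half a bit at high $\mathsf{SNR}$ when $\mathsf{INR}=\sqrt{\mathsf{SNR}}$. Corollary~\ref{cor:sym} shows that their upper bound is asymptotically exact there, so this loss belongs to their scheme. For the full region, Theorem~\ref{thm:onebit} shows that a whole bit can belong to their outer bound.

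They also identified the Gaussian relay channel as an obstacle to gaps below 1 bit. When $R_2=0$, user 2 is indeed a relay, but the source of this relay channel has feedback from the destination, and our scheme uses that feedback. With $\lambda_2=0$, the bounds in~\eqref{eq:outer} reduce to the cut-set bound, and Theorem~\ref{thm:vanish} attains it to within $\delta(b)$. We obtain nothing new for the relay channel without feedback.

\subsection{The Remaining Gap}

We do not determine the exact capacity region at finite gains. For a hybrid user with $m_k=t_k$, the inner and outer bounds differ in two places. The slope of $F_k$ in $t_k$ is $1+a_k/(b_k+1/D_k)$ in place of $1+a_k/b_k$, and the admissible correlations are more restricted. We also leave open whether $\Cout$ is within some constant smaller than 1 bit for all gains. By Theorem~\ref{thm:vanish}, this question concerns only channels in which one of the two interference-to-noise ratios is bounded.

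\section{Conclusion}

The feedback capacity region of the Gaussian IC is within 1 bit per user of the Suh--Tse outer bound, and this constant is sharp. The symmetric capacity is within half a bit of an explicit rate. With the new outer bound, the capacity region is determined up to an error that vanishes as both cross links grow, uniformly in all other parameters.

\appendix[Proof of Theorem~\ref{thm:inner}]

The region $\mathcal C$ is closed and the bounds in~\eqref{eq:inner} are continuous in the parameters. So we may assume that $D_k>0$, and that $0<m_k\le t_k<b_kD_k$ for hybrid users. Put
\begin{align*}
\sigma_k=\log\frac{1+t_k}{1+m_k},\qquad \iota_k=\log F_k-\sigma_k .
\end{align*}
If $R_k<\sigma_k$, lower $t_k$ until $\sigma_k=R_k$. This preserves~\eqref{eq:inner}. Hence we can write $R_k=\sigma_k+R_{kp}$ with $0\le R_{kp}\le\iota_k$. Let $\chi_k=1$ for a hybrid user and $\chi_k=0$ for a private user. Fix $\epsilon>0$ so small that every hybrid user satisfies
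\begin{align}
\label{eq:slack}
\log(1+t_k)+\epsilon<\log(1+b_kD_k).
\end{align}
The code has $B$ blocks of length $n$. We let $n\to\infty$ first, then $B\to\infty$, and then $\epsilon\to0$.

\textbf{A Gaussian Reference Process:} Choose row vectors $u_k\in\mathbb C^2$ with $\|u_k\|^2=1-D_k$ and $u_1u_2^\dagger=\rho$. For $j=1,\dots,B$, take independent variables $U^{(j)}\sim\CN(0,I_2)$, $E_k^{(j)}\sim\CN(0,D_k)$ and $Z_k^{(j)}\sim\CN(0,1)$. Put
\begin{align*}
X_k^{(j)}=u_kU^{(j)}+E_k^{(j)},\qquad S_k^{(j)}=g_{k\bar k}E_k^{(j)}+Z_{\bar k}^{(j)},\qquad \tilde Y_k^{(j)}=g_{kk}E_k^{(j)}+S_{\bar k}^{(j)}.
\end{align*}
The channel output $Y_k^{(j)}$ has variance $P_k(\rho)$, and $\tilde Y_k^{(j)}$ is this output with the contribution of $U^{(j)}$ removed.

For a hybrid user, define
\begin{align*}
\nu_k=\frac{m_k}{b_k+1/D_k},\quad \omega_k=\frac{\nu_k}{1+m_k},\quad c_k=\frac{\omega_kg_{kk}^*}{1+a_k\omega_k},\quad \beta_k=\sqrt{1+m_k+a_k\nu_k},
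\end{align*}
so that $\log\beta_k^2=\iota_k$. Take an independent initial state $V_k=A_k^{(1)}\sim\CN(0,\nu_k)$, and set
\begin{align}
\label{eq:rec}
T_k^{(j)}=A_k^{(j)}+E_k^{(j)},\qquad A_k^{(j+1)}=\beta_k\big(E_k^{(j)}-c_k\tilde Y_k^{(j)}\big).
\end{align}
The variable $T_k^{(j)}$ models the quantized state. The variance of $A_k^{(j)}$ is the same for all $j\ge2$. For a private user, put $V_k=(E_k^{(1)},\dots,E_k^{(B)})$ and omit $T_k^{(j)}$ from all formulas. Finally, let
\[
\mathcal F_k^{(j)}=\big(E_k^{(<j)},S_{\bar k}^{(<j)},T_{\bar k}^{(<j)}\big).
\]
Transmitter $k$ will know these variables at the start of block $j$.

\begin{claim}
\label{cl:tx}
In either mode,
\begin{align*}
h\big(T_k^{(j)},S_k^{(j)}\big|\mathcal F_{\bar k}^{(j)}\big)=\chi_k\log D_k+\log(1+m_k),\qquad
\Var\big(S_k^{(j)}\big|T_k^{(j)},\mathcal F_{\bar k}^{(j)}\big)\le1+m_k .
\end{align*}
Both quantities are unchanged by further conditioning on $V_{\bar k}$, $E_{\bar k}^{(\ge j)}$ and all the $U^{(i)}$.
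\end{claim}
\begin{IEEEproof}
For a private user, $S_k^{(j)}$ has variance $1+m_k$ and is independent of all the conditioning variables. Consider a hybrid user, and drop the subscript $k$ on the parameters. We show by induction that $\Var(A_k^{(j)}|\mathcal F_{\bar k}^{(j)})=\nu$, which is true for $j=1$.

The variables $E_1^{(j)},E_2^{(j)},Z_1^{(j)},Z_2^{(j)}$ are independent of $(A_k^{(j)},\mathcal F_{\bar k}^{(j)})$. Given $\mathcal F_{\bar k}^{(j)}$, the pair $(T_k^{(j)},S_k^{(j)})$ thus observes $E_k^{(j)}$ through independent noises with precisions $1/\nu$ and $b$. Hence
\[
\Var\big(E_k^{(j)}\big|\mathcal F_{\bar k}^{(j+1)}\big)=(1/D+1/\nu+b)^{-1}=\omega .
\]
Up to a multiple of the known variable $E_{\bar k}^{(j)}$, the next state is $\beta\big((1-cg_{kk})E_k^{(j)}-cZ_k^{(j)}\big)$. The noise $Z_k^{(j)}$ is independent of $(E_k^{(j)},\mathcal F_{\bar k}^{(j+1)})$. The conditional variance of the next state is therefore
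\[
\beta^2\big(|1-cg_{kk}|^2\omega+|c|^2\big)=\frac{\beta^2\omega}{1+a\omega}=\nu,
\]
which completes the induction.

It follows that, given $\mathcal F_{\bar k}^{(j)}$, the variance of $T_k^{(j)}$ is $\nu+D$. Given $T_k^{(j)}$ as well, the variance of $S_k^{(j)}$ is $1+b\nu D/(\nu+D)\le1+m$. The product of these two variances is $D(1+m)$. The further conditioning variables are independent of $(T_k^{(j)},S_k^{(j)},\mathcal F_{\bar k}^{(j)})$, which proves the last statement.
\end{IEEEproof}

By symmetry, we analyze only receiver 1. Put $O^{(j)}=(U^{(j)},T_1^{(j)},T_2^{(j)},Y_1^{(j)})$.

\begin{claim}
\label{cl:rx}
There is a constant $\kappa$, independent of $j$ and $B$, such that
\begin{align}
h\big(O^{(j)}\big|V_1,O^{(<j)}\big)&=\textstyle\sum_k\chi_k\log D_k+\log(1+m_2),\label{eq:rxa}\\
I\big(V_1;O^{(\le j)}\big)&\ge j\iota_1-\kappa .\label{eq:rxb}
\end{align}
\end{claim}
\begin{IEEEproof}
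The collections $(V_1,O^{(<j)})$ and $(V_1,U^{(<j)},\mathcal F_1^{(j)})$ determine each other. For a hybrid user this follows by running~\eqref{eq:rec} forward, which also yields $A_1^{(j)}$. Given these variables, a triangular map with unit diagonal takes $O^{(j)}$ to $(U^{(j)},E_1^{(j)},T_2^{(j)},S_2^{(j)})$, where $E_1^{(j)}$ is omitted if user 1 is private. Now~\eqref{eq:rxa} follows from Claim~\ref{cl:tx} and $h(U^{(j)})=0$.

If user 1 is hybrid, then $A_1^{(j+1)}=\beta_1(T_1^{(j)}-A_1^{(j)}-c_1\tilde Y_1^{(j)})$. So $A_1^{(j+1)}-(-\beta_1)^jV_1$ is a function of $O^{(\le j)}$. Hence $\Var(V_1|O^{(\le j)})\le\beta_1^{-2j}\Var(A_1^{(j+1)})$, which gives~\eqref{eq:rxb}. If user 1 is private, then
\begin{align*}
I\big(V_1;O^{(\le j)}\big)&\ge\sum_{i\le j}I\big(E_1^{(i)};O^{(\le i)}\big|E_1^{(<i)}\big)\\
&\ge\sum_{i\le j}I\big(E_1^{(i)};\tilde Y_1^{(i)}\big|T_2^{(i)},\mathcal F_1^{(i)}\big)\ge j\log\Big(1+\frac{a_1D_1}{1+m_2}\Big)=j\iota_1,
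\end{align*}
where the last inequality is the variance bound of Claim~\ref{cl:tx}.
\end{IEEEproof}

\textbf{Codebook Generation:} From now on the same letters also denote length-$n$ sequences. Entropies and variances still refer to the reference process. All codewords are drawn independently, with i.i.d.\ entries having the reference marginals. We ignore the rounding of codebook sizes.

User $k$ has $2^{nBR_{kp}}$ codewords $V_k$, indexed by its private message. A hybrid user also has a common message of $n\sigma_k$ bits in each block. Put
\begin{align*}
r_k^{(j)}=\log\frac{\Var T_k^{(j)}}{D_k}+\sigma_k+\epsilon=I\big(A_k^{(j)};T_k^{(j)}\big)+\sigma_k+\epsilon
\end{align*}
for a hybrid user, and $r_k^{(j)}=0$ for a private user. These rates are bounded independently of $j$ and $B$.

The remaining codewords are arranged in a tree. A node for block $j$ is a sequence of index pairs $(\ell_1^{(i)},\ell_2^{(i)})_{i<j}$ with $1\le\ell_k^{(i)}\le2^{nr_k^{(i)}}$. Each such node carries its own codeword $U^{(j)}$. For each hybrid user it also carries its own table of $2^{nr_k^{(j)}}$ codewords $T_k^{(j)}$, split into $2^{n\sigma_k}$ equal bins.

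\textbf{Encoding:} At the start of block $j$, both transmitters know the current node. A private user reads $E_k^{(j)}$ from $V_k$. A hybrid user looks at the bin named by its common message and picks an index $\ell_k^{(j)}$ in it at random, with probability proportional to the reference likelihood $p(A_k^{(j)}|T_k^{(j)}(\ell))$. It then sets $E_k^{(j)}=T_k^{(j)}-A_k^{(j)}$.

Each user sends $u_kU^{(j)}+E_k^{(j)}$, or zero if the energy of this sequence exceeds $n(1+\epsilon)$. From the feedback it computes $\tilde Y_k^{(j)}$ and $S_{\bar k}^{(j)}$, and a hybrid user updates its state by~\eqref{eq:rec}. Transmitter $k$ then decodes $\ell_{\bar k}^{(j)}$ by joint typicality with $(S_{\bar k}^{(j)},\mathcal F_k^{(j)})$. This determines the next node. Typicality always means weak typicality, with a sufficiently small parameter.

\textbf{The Idealized Distribution:} Consider the system in which each transmitter is told the other's index and no input is replaced by zero. It agrees with the actual system until the first decoding error at a transmitter or the first energy violation. So it suffices to bound all error events in this system.

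We use the soft covering lemma~\cite{Cuff} in the following form. Let $(A,T)$ be jointly Gaussian with finite mutual information, and let $T(1),\dots,T(L)$ be independent with law $p_T^n$, where $L\ge2^{n(I(A;T)+\epsilon)}$. Then the expected total variation distance between $\frac1L\sum_\ell p_{A|T}^n(\cdot|T(\ell))$ and $p_A^n$ tends to zero. (Truncate the likelihood ratio at $2^{n(I(A;T)+\epsilon/2)}$. The removed part has vanishing mean, and the average of the remaining parts has variance at most $2^{-n\epsilon/2}$.)

Apply this to one selection of an index. The table at the current node is independent of the history, and the selection depends on the history only through the state $A$. Suppose that $A$ has its i.i.d.\ reference law. Compare the actual experiment with the one in which the index is uniform in the bin, $A$ is drawn from $p(\cdot|T(\text{index}))$, and the history is drawn from its conditional law given $A$. The two experiments have the same conditional law of the index and the history given $A$ and the table. By the lemma, they differ by $o(1)$ in total variation. In the second experiment, the index is independent of the history, the selected codeword is $A+E$ with a fresh i.i.d.\ $\CN(0,D_k)$ sequence $E$, and the other codewords remain independent.

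There are at most $2B$ selections. By induction, the whole system is within $o(1)$ in total variation of the following \emph{idealized distribution}:
\begin{itemize}
\item the private messages and the indices are independent and uniform;
\item independently of them, the used codewords and the signals are $n$ i.i.d.\ copies of the reference process;
\item the unused codewords are independent of these variables and of each other, with their original laws.
\end{itemize}
We work under this distribution from now on.

\textbf{Error Probability at the Transmitters:} Energy violations have vanishing probability, since $\Var X_k^{(j)}=1$. For a hybrid user, $S_k^{(j)}$ has variance $1+b_kD_k$ and is independent of $\mathcal F_{\bar k}^{(j)}$. Claim~\ref{cl:tx} therefore gives
\begin{align*}
I\big(T_k^{(j)};S_k^{(j)},\mathcal F_{\bar k}^{(j)}\big)=\log\frac{\Var T_k^{(j)}}{D_k}+\log\frac{1+b_kD_k}{1+m_k}>r_k^{(j)},
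\end{align*}
where the inequality is~\eqref{eq:slack}. So transmitter $\bar k$ decodes $\ell_k^{(j)}$ with vanishing error probability.

\textbf{List Decoding at the Receivers:} A candidate consists of a private message of user 1 and a path through the tree. It specifies the codewords $V_1$ and $(U^{(j)},T_1^{(j)},T_2^{(j)})_{j\le B}$, as well as all the common messages. Receiver 1 lists the candidates whose codewords are jointly typical with $\mathbf Y=Y_1^{(\le B)}$. The true candidate is listed with probability tending to one. We bound the size of the list.

For a wrong candidate, let $\mathcal W$ be the set of positions at which it uses a codeword with a different label from the true one, and let $\mathcal W^c$ be the remaining positions. The codewords in $\mathcal W$ are independent of each other and of the true signals. Assign the rates $r(V_1)=BR_{1p}$, $r(T_k^{(j)})=r_k^{(j)}$ and $r(U^{(j)})=0$. At most $2^{n\sum_{v\in\mathcal W}r(v)}$ candidates have a given $\mathcal W$. By the standard typicality estimate, the expected number of them in the list is at most $2^{n(\Delta(\mathcal W)+\epsilon)}$, where
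\begin{align*}
\Delta(\mathcal W)=h(\mathcal W|\mathcal W^c,\mathbf Y)-\sum_{v\in\mathcal W}\big(h(v)-r(v)\big).
\end{align*}

Let $j$ be the first block in which the candidate's index pair is wrong, with $j=B$ if its path is correct. Put $\mathcal W_j=\{U^{(i)},T_1^{(i)},T_2^{(i)}:i>j\}$. By the tree structure, $\mathcal W=\mathcal T\cup\mathcal W'$, where $\mathcal T\subseteq\{T_1^{(j)},T_2^{(j)}\}$ and $\mathcal W'$ is either $\mathcal W_j$ or $\mathcal W_j\cup\{V_1\}$. The chain rule and $h(\mathcal T|\mathcal W^c,\mathbf Y)\le\sum_{v\in\mathcal T}h(v)$ give
\begin{align}
\label{eq:reduce}
\Delta(\mathcal W)\le r_1^{(j)}+r_2^{(j)}+\Delta(\mathcal W').
\end{align}
Each hybrid user has $h(T_k^{(i)})-r_k^{(i)}=\log D_k-\sigma_k-\epsilon$. By~\eqref{eq:rxa} and $\sigma_2+\log(1+m_2)=\log(1+t_2)$,
\begin{align*}
h\big(O^{(>j)}\big|V_1,O^{(\le j)}\big)-\sum_{v\in\mathcal W_j}\big(h(v)-r(v)\big)\le(B-j)(\xi+2\epsilon),
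\end{align*}
where $\xi=\sigma_1+\log(1+t_2)$. The second constraint in~\eqref{eq:inner} says that $R_{1p}+\xi\le\log P_1(\rho)$.

\emph{Correct private message.} We have
\begin{align*}
\Delta(\mathcal W_j)\le(B-j)(\xi+2\epsilon)-h\big(Y_1^{(>j)}\big|V_1,O^{(\le j)}\big)\le2\epsilon B .
\end{align*}
Indeed, if user 1 is hybrid, the later outputs are i.i.d.\ and independent of $(V_1,O^{(\le j)})$, so the entropy term equals $(B-j)\log P_1(\rho)\ge(B-j)\xi$. If user 1 is private, then $\sigma_1=0$, and the entropy term is at least $h(S_2^{(>j)})=(B-j)\log(1+b_2D_2)\ge(B-j)\xi$.

\emph{Wrong private message.} In either mode, $h(Y_1^{(>j)}|O^{(\le j)})=(B-j)\log P_1(\rho)$. Hence
\begin{align*}
\Delta(\mathcal W_j\cup\{V_1\})&\le BR_{1p}-I\big(V_1;O^{(\le j)}\big)+(B-j)\big(\xi+2\epsilon-\log P_1(\rho)\big)\\
&\overset{(a)}{\le}\kappa+(B-j)\big(R_{1p}+\xi+2\epsilon-\log P_1(\rho)\big)\le\kappa+2\epsilon B,
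\end{align*}
where $(a)$ follows from~\eqref{eq:rxb} and $R_{1p}\le\iota_1$.

The number of possible sets $\mathcal W$ does not depend on $n$. By~\eqref{eq:reduce} and Markov's inequality, with probability tending to one the list contains the true candidate and has size at most $2^{n(2\epsilon B+\kappa')}$, for a constant $\kappa'$ independent of $B$. The same holds at receiver 2. By the total variation bound, it also holds in the actual system.

\textbf{Removing the Lists:} Fix the codebooks and the encoders' random choices so that both receivers succeed with probability $1-o(1)$. Let $W_k$ denote the entire message of user $k$, which has $nBR_k$ bits. Fano's inequality for lists gives
\begin{align*}
\frac1{nB}\,I\big(W_k;Y_k^{(\le B)}\big)\ge R_k-2\epsilon-\frac{\kappa'}{B}-o(1).
\end{align*}
Repeated use of this fixed code is a memoryless IC with finite input alphabets and inputs $(W_1,W_2)$. Independent uniform random codes for that channel, decoded by treating interference as noise, achieve both mutual informations simultaneously~\cite{EK}. Every transmitted block has power at most $1+\epsilon$, so padding with idle symbols restores the power constraint at the cost of a factor $1/(1+\epsilon)$ in rate. Letting $n\to\infty$, $B\to\infty$ and $\epsilon\to0$ shows that $(R_1,R_2)\in\mathcal C$. \hfill$\blacksquare$

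\end{document}
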